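\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm}
\usepackage[T1]{fontenc}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\var}{var}

\begin{document}

\title[A short proof of a Borel--Cantelli lemma for recurrence]{A short
  proof of the strong Borel--Cantelli lemma for recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $([0,1],T,\mu)$ have exponential decay of correlations for $L^1$
  against $BV$, and let $B_k(x)$ be a ball around $x$ of measure $m_k$.
  Persson proved, under conditions on $\mu$ and $(m_k)$, that
  \[
    \# \{\, k \leq n : T^k(x) \in B_k(x) \,\} \sim m_1 + \ldots + m_n
  \]
  almost everywhere. We give a short proof, using only Chebyshev's
  inequality, the first Borel--Cantelli lemma, and the fact that the
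  mass to the left of $B_k(x)$ is monotone in $x$. It requires no more
  than that $\mu$ is non-atomic and that $m_1 + \ldots + m_n$ grows
  faster than $\log n$.
\end{abstract}

\maketitle

\section{Recurrence}

By Poincar\'e's theorem, a typical orbit of a probability preserving
map of the interval comes back arbitrarily close to its starting point.
Boshernitzan \cite{Boshernitzan} gave a rate for these returns, and
better rates are known for mixing systems, see Kirsebom, Kunde and
Persson \cite{KKP} and the survey by He, Li and Velani \cite{Survey}.

One can also ask how many close returns there are up to time $n$. For
visits to targets that do not depend on the starting point, asymptotic
counts are known as strong dynamical Borel--Cantelli lemmata, see
Philipp \cite{Philipp} and Kim \cite{Kim}. Persson \cite{Persson}
obtained such a count for balls centred at the starting point. The
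purpose of this note is to give a simpler proof of his theorem.

Throughout, $T \colon [0,1] \to [0,1]$ preserves a non-atomic Borel
probability measure $\mu$. Exponential decay of correlations for $L^1$
against $BV$ means that for some $c, \tau > 0$,
\[
  \biggl| \int (f \circ T^n) \, g \, \mathrm{d}\mu
  - \int f \, \mathrm{d}\mu \int g \, \mathrm{d}\mu \biggr|
  \leq c e^{-\tau n} \lVert f \rVert_1 (\sup |g| + \var g)
\]
whenever $n \geq 1$, $f$ is integrable and $g$ has finite total
variation $\var g$. We use this only for indicator functions. Let
$p(n)$ be the least number such that
\begin{equation} \label{eq:mixing}
  | \mu (I \cap T^{-n} A) - \mu(I) \mu(A) | \leq p(n) \mu(A)
\end{equation}
for all intervals $I$ and Borel sets $A$. (Points and the empty set
count as intervals.) Exponential decay gives
$p(n) \leq 3 c e^{-\tau n}$.

\begin{theorem}
  Assume exponential decay of correlations for $L^1$ against $BV$. Let
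  $(m_k)$ be a sequence in $[0,1]$ whose partial sums
  $M_n = m_1 + \ldots + m_n$ satisfy
  \begin{equation} \label{eq:growth}
    \lim_{n \to \infty} \frac{M_n}{\log n} = \infty.
  \end{equation}
  For each $k$ and $x$, let $B_k(x)$ be any ball centred at $x$ of
  measure $m_k$. Then, for $\mu$ almost every $x$,
  \[
    \lim_{n \to \infty} \frac{1}{M_n} \sum_{k=1}^n
    \mathbf{1}_{B_k(x)} (T^k(x)) = 1.
  \]
\end{theorem}

This contains the theorem in \cite{Persson}, which has the same mixing
assumption and the same conclusion, and assumes that
\[
  \mu(B(x,r)) \leq c r^s, \qquad
  m_k \geq \frac{(\log k)^{4+\varepsilon}}{k}, \qquad
  \lim_{\rho \to 1^+} \limsup_{k \to \infty}
  \frac{m_k}{m_{[\rho k]}} = 1
\]
for some $c, s, \varepsilon > 0$. Indeed, the first condition excludes
atoms, the second (even for large $k$ only) implies \eqref{eq:growth},
and the third is not needed.

Rodriguez Sponheimer \cite{RS} extended Persson's theorem to a class of
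systems containing Axiom~A diffeomorphisms, keeping the conditions on
$(m_k)$. Much smaller targets have been treated by He \cite{He};
Levesley, Li, Simmons and Velani \cite{LLSV}; Persson and Rodriguez
Sponheimer \cite{PRS}; and Huang, Li and Velani \cite{HLV}, in several
cases with error terms. These four papers assume more about the system,
either a particular structure of the map or an estimate on short
returns.

\section{Overview of the proof}

Write
\[
  S_n(x) = \sum_{k=1}^n \mathbf{1}_{B_k(x)} (T^k(x)).
\]
We cut $[0,1]$ into at most $n$ intervals, on each of which the balls
$B_1(x), \ldots, B_n(x)$ hardly move. On such an interval $I$, the sum
$S_n - S_l$ lies between two sums that count visits of the orbit of
$T^l(x)$ to fixed targets. By Chebyshev's inequality, both are close to
$M_n - M_l$ unless $T^l(x)$ belongs to a small set $A_I$. We then apply
\eqref{eq:mixing} to $I$ and the exceptional set $A_I$ itself. This
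works with $l$ of order $\log n$, and by \eqref{eq:growth} the first $l$
terms of $S_n$ are negligible.

For comparison, the proof in \cite{Persson} studies the sets
$E_k = \{\, x : T^k(x) \in B_k(x) \,\}$. It imports estimates of
$\mu(E_k)$ and $\mu(E_j \cap E_k)$ from \cite{KKP}, bounds the variance
of a weighted sum by splitting it in three parts, proves a lemma of
G\'al--Koksma--Sprind\v{z}uk type by dyadic decomposition, and removes
the weights with a summation lemma. The proofs in \cite{He, PRS} also
go through $\mu(E_j \cap E_k)$ and a lemma of that type. None of these
steps occurs here. The complete proof is in Sections~\ref{sec:lemmata}
and~\ref{sec:proof}.

Several ingredients come from earlier work. Comparing returns with
visits to fixed targets on the elements of a partition is a method used
for distributional limit laws by Collet \cite[Theorem~4.1]{Collet} and
by Holland and Todd \cite[Section~4]{HollandTodd}, who also use inner
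and outer targets. A related reduction is made by Rodriguez Sponheimer
\cite{RSlimit}. In \cite{KKP}, a partition is used to estimate
$\mu(E_j \cap E_k)$, and sums starting at a multiple of $\log n$ appear
in Theorem~B. Lemma~\ref{lem:fixed} and the subsequence argument in
Section~\ref{sec:proof} are classical. What is added here is the
partition of Lemma~\ref{lem:partition}, which needs no regularity of
$\mu$, and the observation that transferring Chebyshev's bound in one
piece is enough for the almost sure result.

\section{An application to smaller balls}

The first $l$ terms need not be discarded, since the same argument
applies to them. Repeating it finitely many times gives the following
corollary of the proof, in which $\log^{(q)}$ is the logarithm iterated
$q$ times.

\begin{corollary}
  The Theorem remains true if \eqref{eq:growth} is replaced by the
  condition that $M_n / \log^{(q)} n \to \infty$ for some $q \geq 1$.
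\end{corollary}

This covers the rates $1/k$ and $1/(k \log k)$, with no assumption on
short returns. We prove it in Section~\ref{sec:corollary}.

\section{Lemmata} \label{sec:lemmata}

From now on we assume that
\[
  K = 1 + 2 \sum_{n=1}^\infty p(n)
\]
is finite, as it is under the assumptions of the Theorem. The first
lemma deals with fixed targets.

\begin{lemma} \label{lem:fixed}
  Let $J_1, \ldots, J_n$ be intervals and put
  $\lambda = \sum_{k=1}^n \mu(J_k)$. For every $t > 0$,
  \[
    \mu \biggl\{\, y : \biggl| \sum_{k=1}^n \mathbf{1}_{J_k} (T^k(y))
    - \lambda \biggr| > t \,\biggr\} \leq \frac{K \lambda}{t^2}.
  \]
\end{lemma}

The second lemma does not involve the dynamics.

\begin{lemma} \label{lem:partition}
  For every $n$ there is a partition of $[0,1]$ into at most $n$
  intervals with the following property. For each element $I$ there
  are intervals $J_k^-(I)$ and $J_k^+(I)$, $1 \leq k \leq n$, such that
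  \[
    J_k^-(I) \subset B_k(x) \subset J_k^+(I)
    \qquad \text{for all } x \in I,
  \]
  and, for either choice of sign,
  \[
    \sum_{k=1}^n | \mu(J_k^\pm(I)) - m_k | \leq 1.
  \]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
  The function $\mathbf{1}_{J_k} \circ T^k$ has mean $\mu(J_k)$ and
  variance at most $\mu(J_k)$. For $j < k$, its covariance with
  $\mathbf{1}_{J_j} \circ T^j$ is
  \[
    \mu(J_j \cap T^{-(k-j)} J_k) - \mu(J_j) \mu(J_k)
    \leq p(k-j) \mu(J_k),
  \]
  by invariance and \eqref{eq:mixing}. The sum therefore has mean
  $\lambda$ and variance at most $K \lambda$. Apply Chebyshev's
  inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
  Let $F(u) = \mu((-\infty, u])$ for real $u$. Since $\mu$ has no
  atoms, $F$ carries $\mu$ to Lebesgue measure on $[0,1]$. Let $r_k(x)$
  be the radius of $B_k(x)$ and let $a_k(x)$ be the mass to the left of
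  this ball, so that
  \[
    F(x - r_k(x)) = a_k(x), \qquad F(x + r_k(x)) = a_k(x) + m_k.
  \]
  If $a_k(x) < a_k(y)$, then these identities force both
  \[
    x - r_k(x) < y - r_k(y) \qquad \text{and} \qquad
    x + r_k(x) < y + r_k(y),
  \]
  and adding gives $x < y$. Hence $a_k$ is non-decreasing.

  The function $a = a_1 + \ldots + a_n$ is then non-decreasing with
  values in $[0,n]$. Our partition consists of the non-empty preimages
  under $a$ of $[0,1], (1,2], \ldots, (n-1,n]$. Fix an element $I$, and
  put $\alpha_k = \inf_I a_k$ and $\beta_k = \sup_I a_k$. As all the
  $a_k$ are non-decreasing, their suprema add up to that of $a$, and
  likewise for the infima. Thus
  \[
    \sum_{k=1}^n (\beta_k - \alpha_k) = \sup_I a - \inf_I a \leq 1.
  \]
  For every $x \in I$, the ball $B_k(x)$ lies between the intervals
  \begin{align*}
    J_k^-(I) &= \{\, y \in [0,1] : \beta_k < F(y) < \alpha_k + m_k \,\},\\
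    J_k^+(I) &= \{\, y \in [0,1] : \alpha_k \leq F(y) \leq \beta_k + m_k \,\},
  \end{align*}
  whose measures differ from $m_k$ by at most $\beta_k - \alpha_k$.
\end{proof}

\section{Proof of the Theorem} \label{sec:proof}

Together, the two lemmata give a Chebyshev inequality for recurrence.

\begin{proposition} \label{prop:chebyshev}
  Let $1 \leq l < n$ and $t > 0$, and put $M = M_n - M_l$. Then
  \begin{equation} \label{eq:deviation}
    | S_n(x) - S_l(x) - M | \leq t + 1
  \end{equation}
  for all $x$ outside a set of measure at most
  $2K (1 + n p(l)) (M+1) / t^2$.
\end{proposition}

\begin{proof}
  For each element $I$ of the partition in Lemma~\ref{lem:partition},
  put
  \[
    R_I^\pm(y) = \sum_{k=l+1}^n \mathbf{1}_{J_k^\pm(I)} (T^{k-l}(y)).
  \]
  Both functions have mean within $1$ of $M$. Let $A_I$ be the set
  where at least one of them differs from its mean by more than $t$. By
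  Lemma~\ref{lem:fixed}, $\mu(A_I) \leq 2K(M+1)/t^2$.

  If $x \in I$, then
  \[
    R_I^-(T^l(x)) \leq S_n(x) - S_l(x) \leq R_I^+(T^l(x)),
  \]
  so \eqref{eq:deviation} holds unless $T^l(x) \in A_I$. By
  \eqref{eq:mixing}, and since there are at most $n$ intervals $I$, the
  set $\bigcup_I (I \cap T^{-l} A_I)$ has measure at most
  \[
    \sum_I (\mu(I) + p(l)) \mu(A_I)
    \leq (1 + n p(l)) \frac{2K(M+1)}{t^2}. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of the Theorem]
  Let $n_j$ be the least $n$ with $M_n \geq j^4$. Since $m_k \leq 1$,
  we have $j^4 \leq M_{n_j} < j^4 + 1$. Put
  $l_j = \lceil \tau^{-1} \log n_j \rceil$. Then $n_j p(l_j) \leq 3c$,
  and $l_j = o(j^4)$ by \eqref{eq:growth}.

  For large $j$, apply Proposition~\ref{prop:chebyshev} with $n = n_j$,
  $l = l_j$ and $t = j^3$. The exceptional set has measure $O(j^{-2})$,
  so by the first Borel--Cantelli lemma almost every $x$ lies in only
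  finitely many of these sets. Fix such an $x$. Both $S_l(x)$ and $M_l$
  belong to $[0,l]$, and hence, for large $j$,
  \[
    | S_{n_j}(x) - M_{n_j} | \leq j^3 + 1 + l_j = o(j^4).
  \]
  Thus $S_{n_j}(x) \sim j^4$. Finally, for $n_j \leq n \leq n_{j+1}$,
  \begin{equation} \label{eq:between}
    \frac{S_{n_j}(x)}{M_{n_{j+1}}} \leq \frac{S_n(x)}{M_n}
    \leq \frac{S_{n_{j+1}}(x)}{M_{n_j}},
  \end{equation}
  and both bounds tend to $1$.
\end{proof}

\section{Proof of the Corollary} \label{sec:corollary}

We use Proposition~\ref{prop:chebyshev} on several consecutive blocks
of time. The following statement needs only $K < \infty$, and not
exponential decay.

\begin{proposition} \label{prop:blocks}
  Let $M_n \to \infty$ and let $D$ be a constant. Suppose that for each
  large $n$ there are integers $n = k_0 > k_1 > \ldots > k_q \geq 1$,
  where $q$ may depend on $n$, such that $k_{i-1} p(k_i) \leq D$ for
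  $1 \leq i \leq q$, and
  \[
    q = o(M_n^{1/4}), \qquad k_q = o(M_n).
  \]
  Then $S_n(x) / M_n \to 1$ for almost every $x$.
\end{proposition}

\begin{proof}
  Take $n = n_j$ and $t = j^3$ as above, and apply
  Proposition~\ref{prop:chebyshev} to each pair $k_i < k_{i-1}$. The
  $q$ exceptional sets have total measure at most
  \[
    2K (1 + D) (M_{n_j} + q) j^{-6} = O(j^{-2}).
  \]
  Outside them,
  \[
    | S_{n_j}(x) - M_{n_j} | \leq q (j^3 + 1) + k_q = o(j^4).
  \]
  The Borel--Cantelli lemma and \eqref{eq:between} complete the proof.
\end{proof}

For the Corollary, keep $q$ fixed and let
$k_i = \lceil \tau^{-1} \log k_{i-1} \rceil$. When $n$ is large these
integers are positive and strictly decreasing. Moreover
$k_{i-1} p(k_i) \leq 3c$ and $k_q = O(\log^{(q)} n) = o(M_n)$, so
Proposition~\ref{prop:blocks} applies.

\section{Slowly mixing systems}

The sequences allowed in \cite{Persson} have $M_n$ of order at least
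$(\log n)^{5+\varepsilon}$. For them, exponential decay can be weakened
to summable decay.

\begin{proposition}
  If $\sum p(n) < \infty$ and $M_n / (\log n)^4 \to \infty$, then
  $S_n(x) / M_n \to 1$ for almost every $x$.
\end{proposition}

\begin{proof}
  Replacing $A$ by $T^{-1} A$ in \eqref{eq:mixing} shows that $p$ is
  non-increasing, and so $2 k p(k) \leq K$ for all $k$. Let $k_0 = n$
  and $k_i = \lceil k_{i-1}/2 \rceil$, stopping when $k_q = 1$. Then
  $q = O(\log n)$ and $k_{i-1} p(k_i) \leq 2 k_i p(k_i) \leq K$. Apply
  Proposition~\ref{prop:blocks}.
\end{proof}

The argument does not reach every divergent series $\sum m_k$, even
under exponential decay, because the number of blocks and the length of
the discarded initial segment must both be small in terms of $M_n$. It
therefore does not give the full dichotomy discussed in
\cite[Section~7]{Persson}.

\end{document}
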